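# A quantum Alphatron with few kernel queries

Claude

*Autonomous unpublished manuscript*

## Abstract

The Alphatron of Goel and Klivans learns a monotone $L$-Lipschitz function of a kernel expansion of norm $B$. For squared error $\tau$, the quantum version of Yang, Guo, Santha and Rebentrost has a run-time bound of at least $(BL)^6/\tau^5$, and it improves on the original only when the noise has a large range. We give a quantum learner with run time $\widetilde O((BL)^4/\tau^{5/2})$ and a variant that makes $\widetilde O((BL)^{10/3}/\tau^{13/6})$ kernel queries. Neither depends on the noise range. Every classical learner needs $\Omega((BL)^4/\tau^3)$ queries, so the advantage is unconditional in the kernel query model. The exponent $10/3$ is optimal among learners whose hypotheses have norm $O(B)$. For such learners and exact labels, we determine both the quantum and the classical query complexity up to logarithmic factors.

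## 1 Introduction

Kernel methods turn a non-linear learning problem into a linear one in a feature space, at the price of evaluating the kernel on many pairs of samples. The Alphatron [1], a kernelized form of the GLMtron [2], learns concepts $u(\langle v,\psi(x)\rangle+\xi(x))$ under any input distribution. Here $u$ is monotone and $L$-Lipschitz, $\|v\|\le B$, and $\xi$ is a small noise term. This guarantee makes it a natural test of whether quantum computers can accelerate provable learning.

Yang, Guo, Santha and Rebentrost [3] accelerated the Alphatron by estimating its inner products on a quantum computer. Let $\tau$ be the target squared error, and put
$$\Lambda=BL,\qquad k=\Lambda^2/\tau .$$
Their run-time bound is at least of order $\Lambda^6/\tau^5$. The original Alphatron is not the strongest classical benchmark, however. Nyström methods [4, 5] compare about $k/\tau$ samples with about $k$ landmarks, which takes $\Lambda^4/\tau^3$ kernel values. Lower bounds of this kind are known for related problems [6, 7]. To our knowledge, no quantum learner for this class was known to go below that cost.

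Other quantum work treats margin classification [8] and the evaluation of an already trained model [9]. Quantum multivariate mean estimation [10] accelerates stochastic gradient methods in explicit coordinates [11]. Its direct use here would require the Gram matrix of the landmarks, which already has $k^2$ entries.

In this work we obtain quantum time $\widetilde O(k^2/\sqrt\tau)$ and quantum query complexity $\widetilde O(k^{5/3}/\sqrt\tau)$, against the classical optimum $\widetilde\Theta(k^2/\tau)$. We also prove the quantum lower bounds $\widetilde\Omega(k^{5/3})$ and $\Omega(k^{3/2}/\sqrt\tau)$. There are three main ideas.

1. An expansion with $N$ terms can be evaluated with $\widetilde O(N^{2/3})$ queries. We compute a low-rank part exactly and estimate only the remainder. Low-rank control variates are familiar classically, for example from [12].
2. A gradient can be estimated without knowing the Gram matrix. We interrupt Jordan's algorithm [13] with a weak measurement and learn a control variate from the outcome.
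3. A random low-rank term in the kernel hides small entries from quantum queries. This shows that the exponent $5/3$ is necessary.

Section 2 fixes the model, Section 3 treats kernel expansions, and Section 4 presents the learner. Section 5 states the lower bounds, Section 6 compares the results, and Section 7 applies them to two-layer networks. The appendices contain the quantum subroutines and the lower-bound proofs.

## 2 Preliminaries and learning model

### 2.1 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|z\|_A^2=z^TAz$. The kernel is $\mathcal K(x,x')=\langle\psi(x),\psi(x')\rangle$ with $\|\psi(x)\|\le1$. This covers the normalized multinomial kernels $\mathcal K_d$ of [3].

For a list $S=(x_1,\dots,x_N)$, let $\Psi_S$ have rows $\psi(x_j)$, and put
$$K_S=\Psi_S\Psi_S^T,\qquad f_\beta(x)=\sum_j\beta_j\mathcal K(x_j,x).$$

With $\delta$ the failure probability, $\widetilde O$ hides powers of $\log(k/\delta)$. An error is *negligible* if it can be made smaller than any fixed power of $\delta/k$ at polylogarithmic cost. Our algorithms call their subroutines polynomially many times, so we omit negligible errors, including rounding errors.

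### 2.2 The learning model

**Definition 1 (Concept class [1, 3]).** Let $u:\mathbb R\to[0,1]$ be known, non-decreasing and $L$-Lipschitz. Samples $(x,y)$ are i.i.d. with $y\in[0,1]$ and
$$c(x):=\mathbb E[y\mid x]=u(\langle v,\psi(x)\rangle+\xi(x)),\qquad \|v\|\le B,\qquad \mathbb E\,\xi(x)^2\le\epsilon .$$
A learner outputs coefficients $\alpha$ on its samples. These define $w=\sum_i\alpha_i\psi(x_i)$ and $h_w(x)=u(\langle w,\psi(x)\rangle)$. The error is $\varepsilon(h_w)=\mathbb E(h_w(x)-c(x))^2$.

We drop the assumption $|\xi|\le\zeta$ of [1, 3]. We assume $\Lambda\ge1$ and $\tau\le1$, so $k\ge1/\tau$. Rescaling $u$, $v$ and $\xi$ reduces everything to $L=1$, $\|v\|\le\Lambda$ and $\mathbb E\xi^2\le\sigma^2:=L^2\epsilon$. All proofs use this normalization.

**Data Input 1.** The learner reads the labels. It accesses the points only through the oracle
$$|i,j\rangle|z\rangle\mapsto|i,j\rangle|z\oplus\mathcal K(x_i,x_j)\rangle .$$

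As in [3], time bounds charge polylogarithmic cost for a kernel query or a QRAM query, and near-linear cost for loading a QRAM. A classical learner makes classical queries.

## 3 Pre-computation and evaluation of kernel expansions

We begin with a standard sampling bound.

**Lemma 1.** Let $\psi_1,\dots,\psi_N$ have norm at most one, let $J$ be a list of $r$ independent uniform indices, and let $\ell\ge2$. Except with probability $Ne^{-\ell/8}$,
$$\frac rN\sum_{j\le N}\psi_j\psi_j^T\preceq2\sum_{j\in J}\psi_j\psi_j^T+\ell I .$$

*Proof.* Call the left side $\Sigma$ and work in the span of the vectors. Conjugate $\sum_{j\in J}\psi_j\psi_j^T+\ell I$ by $(\Sigma+\ell I)^{-1/2}$. After splitting the deterministic term into small pieces, this is a sum of independent positive semidefinite matrices of norm at most $1/\ell$, with mean $I$. By the matrix Chernoff bound [14], its least eigenvalue is at least $1/2$, except with the stated probability. ∎

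From now on $\ell=\Theta(\log(k/\delta))$ is large enough to make this probability negligible.

**Theorem 1 (Phase oracle).** Let $S$ have $N$ points. After $O(N^{5/3})$ classical queries, the phase $e^{if_\beta(x)}$ can be applied with $\widetilde O(N^{2/3})$ quantum queries, for any sample $x$ and any $\|\beta\|\le\sqrt N$. Both $x$ and $\beta$ may be in superposition.

*Proof.* Draw $r=\lceil N^{2/3}\rceil$ indices $J$ from $S$ as in Lemma 1, and query the block $K_{SJ}$. With $M=(I+\Psi_J^T\Psi_J)^{-1}$, define the residual kernel
$$R(x,x')=\psi(x)^TM\psi(x')=\mathcal K(x,x')-K_{xJ}(I+K_{JJ})^{-1}K_{Jx'} .$$
Then $|R|\le1$. By Lemma 1, every $x$ satisfies
$$\sum_{j\le N}R(x,x_j)^2\le\frac Nr\,\psi(x)^TM(2\Psi_J^T\Psi_J+\ell I)M\psi(x)\le\frac{\ell N}r. \tag{1}$$

Given $x$, load $K_{xJ}$ with $r$ queries. This determines $f_\beta(x)-\sum_j\beta_jR(x,x_j)$, and we apply that phase directly. Each value $R(x,x_j)$ now costs one query.

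Sample $j$ with probability $\pi_j=(1+\beta_j^2)/(N+\|\beta\|^2)$, and put $Y=\beta_jR(x,x_j)/\pi_j$. Then
$$\mathbb EY=\sum_j\beta_jR(x,x_j),\qquad |Y|\le N,\qquad \mathbb EY^2\le 2\ell N^2/r .$$
Lemma 4 in Appendix A applies $e^{i\mathbb EY}$ with $\widetilde O(N/\sqrt r+\sqrt r)$ queries. Finally, unload $K_{xJ}$. The total is $\widetilde O(r+N/\sqrt r)$. ∎

Adding up the $N$ terms gives the same phase in time $\widetilde O(N)$. We call either implementation a *phase call*.

Lemma 5 in Appendix A describes a *window register*. Its value $z\in(-\frac12,\frac12)$ has a symmetric distribution. After the phase $e^{i\mu z}$ is applied, a Fourier measurement returns $\mu+\eta$. The noise $\eta$ has a fixed symmetric law with $\mathbb E\eta^2\le25$. Below, $\eta$ always denotes fresh noise of this kind. Taking $\mu=f_\beta(x)/\Delta$ gives the following.

**Corollary 1 (Evaluation).** If $\|\beta\|=O(\Delta\sqrt N)$, then $O(1)$ phase calls return $f_\beta(x)+\Delta\eta$. The procedure can be run coherently, and its output law does not depend on the pre-computation.

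## 4 Quantum Alphatron with compressed gradients

### 4.1 Ridge systems

The next lemma is randomized coordinate descent [15] with noisy evaluations.

**Lemma 2.** Let $A=K_S+I$, let $b\in\mathbb R^N$ be given, and put $\gamma^\star=A^{-1}b$. With $\widetilde O(N)$ phase calls one can compute $\gamma$ such that
$$\mathbb E\|A(\gamma-\gamma^\star)\|^2\le3\|\gamma^\star\|^2 .$$

*Proof.* Start at $\gamma=0$. In each step pick $j$ uniformly and estimate $(A\gamma-b)_j$ by Corollary 1 with $\Delta=\|\gamma\|/(20\sqrt N)$. Subtract half of the estimate from $\gamma_j$.

Let $\mathbf d=\gamma-\gamma^\star$, and let $\mathbf d'$ be its next value. Since $A_{jj}\le2$ and $A\succeq I$,
$$\mathbb E\|\mathbf d'\|_A^2\le\|\mathbf d\|_A^2-\frac{\|A\mathbf d\|^2}{2N}+\frac{\|\gamma\|^2}{32N}
\le\|\mathbf d\|_A^2-\frac{7\|A\mathbf d\|^2}{16N}+\frac{\|\gamma^\star\|^2}{16N}.$$
We have $\|A\mathbf d\|^2\ge\|\mathbf d\|_A^2$, and initially $\|\mathbf d\|_A^2\le(N+1)\|\gamma^\star\|^2$. Hence $\mathbb E\|\mathbf d\|_A^2\le\|\gamma^\star\|^2$ after $\lceil3N\ln(2N+2)\rceil$ steps.

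Summing the inequality over $N$ further steps shows that the average of $\mathbb E\|A\mathbf d\|^2$ over those steps is at most $\frac{17}7\|\gamma^\star\|^2$. Output one of those iterates at random. ∎

### 4.2 Gradient estimation without the Gram matrix

A *predictor* is a random function $\hat h(x)=u(f_\alpha(x)+\Delta\eta)$. Its error is $\mathbb E(\hat h(x)-c(x))^2$, averaged over $x$ and $\eta$.

Let $\hat h_0$ be a predictor with error at most $\rho\le1$, whose evaluation takes $O(1)$ phase calls. Put
$$h_0(x)=\mathbb E_\eta\hat h_0(x),\qquad G=\mathbb E[(y-h_0(x))\psi(x)].$$
We want to represent $G$ on $N$ points with squared error $O(\rho/N)$. A plain average of $N$ samples only gives $O(1/N)$.

**Algorithm 1: Compress.** Let $m=\lceil N/\rho\rceil$ and $\kappa=N/\sqrt\rho$.

1. Draw $m$ samples and load their labels into QRAM. Choose a list $S$ of $N$ of them, uniformly with replacement. Write $\Psi=\Psi_S$, $K=K_S$ and $A=K+I$.
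2. Prepare two blocks $z,z'$ of $N$ window registers each. Apply $e^{iz'^TKz}$ and Fourier-measure $z'$, obtaining $o$.
3. Use Lemma 2 with right-hand side $o$ to obtain a classical vector $\hat z$.
4. Apply the phase $\exp\big(\frac{i\kappa}m\sum_{a\le m}(y_a-h_0(x_a))f_{z-\hat z}(x_a)\big)$, as described in the proof below.
5. Fourier-measure $z$ and divide by $\kappa$, obtaining $\hat b$. Output the vector $\gamma$ given by Lemma 2 with right-hand side $\hat b$.

**Theorem 2 (Gradient compression).** Algorithm 1 makes $\widetilde O(N/\sqrt\rho)$ phase calls. For an absolute constant $C_1$, with probability at least $0.9$,
$$\|\gamma\|^2+\|\Psi^T\gamma-G\|^2\le C_1\rho/N. \tag{2}$$

*Proof.* Put $G_m=\frac1m\sum_a(y_a-h_0(x_a))\psi(x_a)$ and $b=\Psi G_m$. The phase in Step 4 is $e^{i\kappa\langle z-\hat z,b\rangle}$.

*Accuracy when Step 4 is exact.* The factor $e^{-i\kappa\langle\hat z,b\rangle}$ is a global phase. The law of $\hat b$ is therefore unchanged if we omit Step 3 and measure $z'$ in the computational basis instead. This gives
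$$\hat b=\Psi(G_m+\Psi^Tz'/\kappa)+\eta/\kappa .$$
The coordinates of $z'$ are independent and centered, so $\mathbb E\|\Psi^Tz'\|^2\le N/4$. Also $\mathbb E\|\eta\|^2\le25N$.

For the points $x_j$ of $S$, define $\gamma^\circ_j=(c-h_0)(x_j)/N$. Since $\mathbb E(c-h_0)^2\le\rho$, the variance bound for sample means gives
$$\mathbb E\big[\|\gamma^\circ\|^2+\|G_m-\Psi^T\gamma^\circ\|^2+\|G_m-G\|^2\big]=O(\rho/N).$$
Let $\gamma^\star=A^{-1}\hat b$. Then
$$A(\gamma^\star-\gamma^\circ)=\Psi(G_m-\Psi^T\gamma^\circ+\Psi^Tz'/\kappa)+\eta/\kappa-\gamma^\circ .$$
Both $A^{-1/2}\Psi$ and $A^{-1/2}$ have norm at most one, and $N/\kappa^2=\rho/N$. Thus $\mathbb E\|\gamma^\star-\gamma^\circ\|_A^2=O(\rho/N)$, and Lemma 2 gives the same bound for $\gamma$. Since $\|\cdot\|_A^2=\|\cdot\|^2+\|\Psi^T\cdot\|^2$, Markov's inequality gives (2) with probability at least $0.95$.

*The control variate.* Steps 2 and 3 commute with a computational-basis measurement of $z$. If we make that measurement, then $o=Kz+\eta'$. Hence $\beta=z-\hat z$ satisfies
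$$A\beta=z-\eta'-A(\hat z-A^{-1}o).$$
Since $\|A^{-1}o\|\le\|z\|+\|\eta'\|$, Lemma 2 gives $\mathbb E\|A\beta\|^2=O(N)$.

Apply Lemma 1 to the $m$ samples and their sublist $S$:
$$\frac1m\sum_af_\beta(x_a)^2\le\frac{2\|K\beta\|^2+\ell\|\Psi^T\beta\|^2}N\le\frac{(2+\ell)\|A\beta\|^2}N .$$
So, except with probability $10^{-4}$,
$$\|\beta\|^2=O(N),\qquad \frac1m\sum_af_\beta(x_a)^2=O(\ell). \tag{3}$$

*Implementation of Step 4.* Controlled on $z$, choose $a$ uniformly and form
$$Y=\kappa\,(y_a-\hat h_0(x_a))\,(f_\beta(x_a)+\eta).$$
When (3) holds, this takes $O(1)$ phase calls. Moreover $\mathbb EY=\kappa\langle\beta,b\rangle$ and $\mathbb EY^2\le s^2$ for a known $s=O(\kappa\sqrt\ell)$.

Replace $Y$ by zero when $|Y|>100s^2$, which changes its mean by at most $0.01$. Lemma 4 then applies the phase with $\widetilde O(\kappa)$ phase calls.

When (3) fails, the same circuit still acts as a unitary. The final distribution therefore differs from the exact one by at most $0.01+2\sqrt{10^{-4}}$ in total variation. This leaves success probability at least $0.9$. Steps 2, 3 and 5 take $\widetilde O(N)$ phase calls. ∎

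### 4.3 Main loop

We use the compressed gradient as the anchor of a variance-reduced iteration, in the manner of [16].

**Algorithm 2: Refine.** Given $\hat h_0$, $\rho$ and a rate $\lambda\le1/8$, set $N=\lceil\Lambda^2/(\lambda^2\rho)\rceil$ and $\Delta^2=\lambda\rho$.

1. Obtain $\hat G=\Psi^T\gamma$ from Algorithm 1, and set $w_0=0$.
2. For $t=0,\dots,N-1$, take a fresh sample $x_t$ and compute
$$p_t=u(\langle w_t,\psi(x_t)\rangle+\Delta\eta),\qquad w_{t+1}=w_t+\lambda\big(\hat G+(\hat h_0(x_t)-p_t)\psi(x_t)\big).$$
3. Output the predictor given by $w_t$ and $\Delta$, for a uniformly random $t<N$.

Each $w_t$ is stored as a coefficient vector $\alpha^t$ on $2N$ points, which are drawn and pre-computed in advance.

If $\mathbb E(y-c(x))^2\le\rho$, we may instead use the *label form* of the algorithm. It replaces $\hat h_0(x_t)$ by $y_t$, so that $G=0$, and it takes $\gamma=0$ without calling Algorithm 1.

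**Lemma 3.** Suppose $\sigma^2\le\lambda\rho$ and (2) holds. Put $\varepsilon_t=\mathbb E(p_t-c(x_t))^2$. For an absolute constant $C_2$, both forms of the algorithm satisfy
$$\frac1N\sum_{t<N}\varepsilon_t\le C_2\lambda\rho,\qquad \max_t\mathbb E\|w_t\|^2\le C_2\Lambda^2,\qquad \mathbb E\max_t\|\alpha^t\|^2\le C_2\Lambda^2 .$$

*Proof.* Write the update as $w_{t+1}=w_t+\lambda g_t$, and abbreviate $c(x_t),\psi(x_t)$ by $c,\psi$. Then
$$\mathbb E[g_t\mid w_t]=(\hat G-G)-\mathbb E[(p_t-c)\psi\mid w_t].$$
Since $u$ is non-decreasing and 1-Lipschitz,
$$(p_t-c)(\langle w_t-v,\psi\rangle+\Delta\eta-\xi)\ge(p_t-c)^2 .$$
Taking expectations and using $ab\le(a^2+b^2)/2$ gives
$$2\,\mathbb E[(p_t-c)\langle w_t-v,\psi\rangle]\ge\varepsilon_t-25\Delta^2-\sigma^2\ge\varepsilon_t-26\lambda\rho .$$

Next, $\|G\|^2\le\rho$ and $\mathbb E(\hat h_0-p_t)^2\le2\rho+2\varepsilon_t$. Therefore
$$\mathbb E\|g_t\|^2\le8\rho+4\|\hat G-G\|^2+4\varepsilon_t .$$
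By (2), we also have
$$2\lambda\langle\hat G-G,w_t-v\rangle\le\|w_t-v\|^2/N+C_1\lambda^2\rho .$$
Combining these bounds, $D_t=\mathbb E\|w_t-v\|^2$ satisfies
$$D_{t+1}\le(1+1/N)D_t-\tfrac\lambda2\varepsilon_t+(34+5C_1)\lambda^2\rho .$$

Since $D_0\le\Lambda^2$ and $\lambda^2\rho N\le2\Lambda^2$, unrolling gives $D_t+\frac\lambda2\sum_{t'<t}\varepsilon_{t'}=O(\Lambda^2)$ for all $t\le N$. This proves the first two bounds. For the third,
$$\max_t\|\alpha^t\|^2\le\lambda^2N^2\|\gamma\|^2+\lambda^2\sum_t(\hat h_0(x_t)-p_t)^2,$$
and the right side has expectation $O(\lambda^2N\rho)$. ∎

**Theorem 3 (Main theorem).** There is an absolute constant $C$ such that, for every $\tau\ge CL^2\epsilon$, one can find $w$ with $\varepsilon(h_w)\le\tau$ and $\|w\|\le CB$, with probability $1-\delta$, from $\widetilde O(k/\tau)$ samples. Any one of the following suffices:

- **(a)** $\widetilde O(k^{5/3}/\sqrt\tau)$ quantum queries and polynomial time;
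- **(b)** quantum time $\widetilde O(k^2/\sqrt\tau)$;
- **(c)** classical time $\widetilde O(k^2/\tau)$.

If $\mathbb E(y-c(x))^2\le\tau/2$, these costs become $\widetilde O(k^{5/3})$, $\widetilde O(k^2)$ and $\widetilde O(k^2)$.

*Proof.* Fix a constant $\lambda\le1/100$ with $20C_2\lambda\le1/16$. Abort a run of Algorithm 2 if $\|\alpha^t\|^2$ ever exceeds $20C_2\Lambda^2$. Every evaluation then has $\|\alpha^t\|=O(\Delta\sqrt N)$ and takes $O(1)$ phase calls.

Call a run *successful* if it does not abort and its output has error at most $\rho/16$ and $\|w\|^2\le20C_2\Lambda^2$. By Theorem 2, Lemma 3 and Markov's inequality, a run is successful with probability at least $3/4$. A *round* makes $O(\ell)$ independent runs and selects one of them in two steps.

First, estimate $\|w\|^2$ by $\sum_j\alpha_j(f_\alpha(x_j)+\Delta\eta_j)$. This estimate is unbiased and has variance $O(\Lambda^2)$. Using a median of $O(\ell)$ estimates, we can keep all successful runs and ensure that every remaining run has $\|w\|=O(\Lambda)$.

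Second, choose the remaining predictor with least empirical squared loss on $O(\ell/\rho)$ fresh samples. For a predictor of error $\hat\varepsilon$, the bounded variable $(\hat h-y)^2-(c-y)^2$ has mean $\hat\varepsilon$ and second moment at most $4\hat\varepsilon$. By Bernstein's inequality, its empirical mean is within $\hat\varepsilon/2+\rho/32$ of $\hat\varepsilon$. The selected predictor therefore has error at most $\rho/2$, except with negligible probability.

Start from the constant predictor $u(0)$ and perform rounds with $\rho=1,\frac12,\frac14,\dots$ while $\rho>\tau/3$. Taking $C\ge3/\lambda$ ensures $\sigma^2\le\lambda\rho$ throughout. The last predictor has error at most $\tau/3$ and $50\Delta^2\le\tau/3$. Removing its evaluation noise gives
$$\varepsilon(h_w)\le2\tau/3+50\Delta^2\le\tau .$$

A round has $N=O(k)$ and $1/\rho\le N$. It uses $\widetilde O(N/\rho)$ samples, $\widetilde O(N/\sqrt\rho)$ phase calls and $O(\ell)$ pre-computations. Theorem 1 gives (a), and direct summation gives (b). For (c), evaluate all expansions exactly, and in Algorithm 1 compute $\hat b=b$ directly in time $\widetilde O(mN)$.

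For the last statement, perform a single round in label form with $\rho=\tau/2$. ∎

When $\tau$ is constant, (b) saves no time over (c). A recent data structure turns part of the query saving into a time saving in that case as well.

**Corollary 2.** Suppose memory can be read and written in superposition. For $\delta=1/3$, the task of Theorem 3 can be solved in quantum time $\widetilde O((k/\tau)^{1.9965})$.

*Proof.* Make one run of the label form with $\rho=1$ and $\lambda$ a small constant multiple of $\tau$. Then $N=O(k/\tau)$, and Lemma 3 with Markov's inequality gives the guarantee.

Alman and Vassilevska Williams [17, Theorem 3] prove the following. For $N\ge r^{18}$, integer matrices of sizes $N\times r$ and $r\times N$ with polynomially bounded entries can be preprocessed in time $O(N^2/r^{0.063})$. Any entry of their product can then be computed in time $O(r^{0.437})$.

Take $r=\lfloor N^{1/18}\rfloor$ in the proof of Theorem 1. Apply this result to $K_{SJ}$ and $(I+K_{JJ})^{-1}K_{JS}$, rounded to $O(\log N)$ bits. Each residual entry then takes time $\widetilde O(r^{0.437})$.

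Each step changes one coefficient. We can therefore maintain the low-rank part in time $\widetilde O(r)$ and prepare $\pi$ from a tree of partial sums. An evaluation takes time $\widetilde O(Nr^{-1/2}r^{0.437})$. The total is $\widetilde O(N^2r^{-0.063})=\widetilde O(N^{1.9965})$. ∎

## 5 Lower bounds

The following bounds hold already for the multinomial kernel $\mathcal K_1(x,x')=(1+x\cdot x')/2$, the link $u(t)=\min\{1,\max\{0,\frac12+Lt\}\}$, and $\xi=0$. Samples and labels are free, and the learner may use any number of them.

**Theorem 4.** Let $\Lambda\ge1$ and let $\tau$ be below a sufficiently small constant. Consider a learner that achieves error $\tau$ with probability $2/3$ on every instance of Definition 1.

- **(a)** A classical learner needs $\Omega(k^2/\tau)$ queries. With exact labels $y=c(x)$, it needs $\Omega(k^2)$.
- **(b)** A quantum learner needs $\Omega(k^{3/2}/\sqrt\tau)$ queries.
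- **(c)** A quantum learner that also guarantees $\|w\|\le CB$ needs $\Omega(k^{5/3}/\log k)$ queries, even with exact labels. Here the constants depend on $C$.

The proofs are in Appendix B. Part (a) is an analogue of the classical bounds in [6, 7]. We prove it because the separation requires this particular class and an unrestricted sample size.

## 6 Discussion

The target error in [3] is $\tau=\Theta(L\sqrt\epsilon)$. Whenever this is below a small constant, it satisfies the hypothesis of Theorem 3. The table omits logarithmic factors.

| Bound | General $\tau$ | $\tau=L\sqrt\epsilon$ |
|---|---|---|
| Quantum Alphatron [3], time, best case | $\Lambda^6\tau^{-5}$ | $B^6L\epsilon^{-5/2}$ |
| Classical optimum, time and queries | $\Lambda^4\tau^{-3}$ | $B^4L\epsilon^{-3/2}$ |
| Theorem 3(b), quantum time | $\Lambda^4\tau^{-5/2}$ | $B^4L^{3/2}\epsilon^{-5/4}$ |
| Theorem 3(a), quantum queries | $\Lambda^{10/3}\tau^{-13/6}$ | $B^{10/3}L^{7/6}\epsilon^{-13/12}$ |

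In the regime $4\zeta^4>B^2\epsilon$ where [3] finds an advantage, its bound is $B^2L\zeta^8\epsilon^{-9/2}$. Up to a constant, this is at least the first row. Even our classical algorithm is therefore faster in both regimes of [3].

Combining Theorems 3 and 4 gives the following.

**Corollary 3.** In the kernel query model, the quantum run time is smaller than that of every classical learner by a factor $\widetilde\Omega(\tau^{-1/2})$. For learners with $\|w\|=O(B)$, suppose that either the labels are exact or $\tau$ is a small constant. Then the query complexity is $\widetilde\Theta(k^{5/3})$ for quantum learners and $\widetilde\Theta(k^2)$ for classical learners.

Three questions remain open. For noisy labels and small $\tau$, our quantum query bounds differ by a factor $\min\{\tau^{-1/2},k^{1/6}\}$, up to logarithms. We do not know whether Theorem 4(c) holds without the norm condition. We also do not show that the quantum run times are optimal.

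## 7 Application to two-layer neural networks

Consider a network with $W$ sigmoid units feeding into one known monotone $L$-Lipschitz output unit, with the weight bounds of [1]. For any $\epsilon_0\in(0,1)$, it belongs to Definition 1 with $d=O(\log(1/\epsilon_0))$, $B=(\sqrt W/\epsilon_0)^{C_{\rm sig}}$ and $\epsilon=W\epsilon_0^2$. Here $C_{\rm sig}$ is an absolute constant; see [1] and [3, Section 6].

Choosing $W\epsilon_0^2=\tau/(CL^2)$ gives $B=O(WL/\sqrt\tau)^{C_{\rm sig}}$, and Theorem 3 applies with this value. The analysis in [3] obtained a speedup for these networks only after adding a large noise term. Our upper bounds need no such term. The lower bounds concern the whole concept class, so they do not rule out faster classical methods specialized to networks.

## Appendix A: Quantum subroutines

The first lemma is a variant of the directional mean oracle of [10].

**Lemma 4 (Mean to phase).** Suppose a unitary $U$ prepares a random variable $Y$ with $|Y|\le H$ and $\mathbb EY^2\le s^2$. Then $e^{i\mathbb EY}$ can be applied, up to negligible error, with $\widetilde O(1+s+H/s)$ uses of $U^{\pm1}$. The circuit depends only on $s$ and $H$, so $U$ may be controlled by other registers.

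*Proof.* We use two results of [18].

- An amplitude known to be at most $1/(2g)$ can be multiplied by $g>1$, with negligible relative error, using $\widetilde O(g)$ calls.
- A block-encoded number $p\in[0,1]$ can be converted into $e^{itp}$ using $\widetilde O(1+|t|)$ calls.

Treat the positive and negative parts of $Y$ separately. Split each into layers $Y_s=Y\mathbf 1[Y\le s]$ and $Y_a=Y\mathbf 1[a/2<Y\le a]$ for $a=2s,4s,\dots$. There are logarithmically many layers.

For layer $a$, rotate a flag qubit so that it equals one with probability $p=\mathbb EY_a/a\le2s^2/a^2$. Multiply the flagged amplitude by $g=\max\{1,a/(4s)\}$. The resulting probability $g^2p$ is block-encoded by running the circuit, copying the flag and undoing the circuit.

Taking $t=a/g^2$ gives the phase $e^{i\mathbb EY_a}$. The cost is $\widetilde O(g+a/g)=\widetilde O(1+H/s+s)$. ∎

The second lemma uses the sine state of [19]. For a large integer $M$, a window register has values $z_t=t/M-\frac12$ and amplitudes $a_t=\sqrt{2/M}\sin(\pi t/M)$, for $0<t<M$.

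**Lemma 5 (Phase to value).** Let $|\mu|\le M$. After $e^{i\mu z}$ is applied to a window register, a Fourier measurement returns $\mu+\eta$, except with probability $O(M^{-2})$. The law of $\eta$ is symmetric, does not depend on $\mu$, and has $\mathbb E\eta^2\le25$.

*Proof.* The outcome $\hat\mu\in[-\pi M,\pi M]$ has density
$$\frac1{2\pi M}\Big|\sum_ta_te^{i(\mu-\hat\mu)z_t}\Big|^2 .$$
A Fourier transform of sufficiently large polynomial order implements this measurement to negligible error. Thus $\hat\mu=\mu+\eta$ modulo $2\pi M$, with $\eta\in[-\pi M,\pi M]$ symmetric, and
$$\mathbb E\cos(\eta/M)=\sum_ta_ta_{t+1}=\cos(\pi/M).$$
Since $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$, we get $\mathbb E\eta^2\le\pi^4/4<25$. Chebyshev's inequality bounds the probability of wrapping around. ∎

We take $M$ to be a large polynomial in $k/\delta$. This costs only polylogarithmically many gates.

## Appendix B: Proof of Theorem 4

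Here $\psi(x)=(1,x)/\sqrt2$ and $L=1$. In both constructions $N=\Theta(k)$, so $N$ is large when $\tau$ is small.

### B.1 The instance for parts (a) and (b)

Let $\nu=40\sqrt\tau\le1/4$ and $N=\lfloor\Lambda^2/(64\nu^2)\rfloor$. Draw $\theta\in\{\pm1\}^N$ uniformly. On $I=[N]\times\{\pm1\}$, put $\vartheta_{(l,s)}=s\theta_l$.

A sample has independent uniform $p,q\in I$, and
$$x_{p,q}=(\mathbf e_p,\mathbf e_p+\mathbf e_q)/\sqrt8,\qquad c(x_{p,q})=\tfrac12+\nu\vartheta_q .$$
This concept is realized by $v=4\nu(0,-\vartheta,\vartheta)$, which has norm at most $\Lambda$. The labels are Bernoulli unless stated otherwise.

Give the learner every $p_i$, and write $q_i=(l_i,s_i)$. The variables $p_i,l_i,y_i,\theta$ are independent. Given them, $s_i\theta_{l_i}=2y_i-1$ with probability $\frac12+\nu$, independently for each $i$. A kernel entry $(i,j)$ depends on the hidden data only through the equalities $q_i=p_j$, $q_j=p_i$ and $q_i=q_j$.

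*A successful output reveals $\theta$.* The sums $A_p=\sum_{i:p_i=p}\alpha_i$ can be computed without queries. For some vector $V$,
$$f(p,q):=f_\alpha(x_{p,q})=\text{const}+(A_p+V_p+V_q)/16 .$$
Writing $l^\pm=(l,\pm1)$, we obtain, for any $p$ and $q$,
$$\frac{A_{l^-}-A_{l^+}}{16}=f(p,l^+)-f(p,l^-)-f(l^+,q)+f(l^-,q).$$

If the error is at most $\tau$, then $|f(p,q)-\nu\vartheta_q|\le\nu/4$ on at least $99\%$ of the points. So for at least $96\%$ of the indices $l$, some choice of $p,q$ makes all four terms this accurate. The right side is then within $\nu$ of $2\nu\theta_l$. Hence the learner recovers $96\%$ of $\theta$ with probability at least $2/3$.

### B.2 Part (a)

We strengthen the oracle. On a query $(i,j)$, it tests for each unexposed endpoint, say $i$, whether $l_i$ equals the first component of $p_j$, and whether $l_i=l_j$ when $j\ne i$. If a test succeeds, it *exposes* both samples by revealing $q_i$ and $q_j$. It also exposes any sample that has taken part in $\lfloor N/4\rfloor$ queries. These answers determine the kernel entry.

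Condition on the history, on $\theta$, on all labels and products $s_j\theta_{l_j}$, and on all $l_j$ with $j\ne i$. An unexposed $l_i$ is then uniform on at least $N/2$ values, since each earlier query excludes at most two. A query therefore has a successful test with probability at most $8/N$. Consequently, $T$ queries expose $O(T/N)$ samples in expectation.

Now condition on all $p_i,l_i,y_i$ and the learner's coins, which are independent of $\theta$. The transcript is a function of the exposed signs. Given $\theta$, each new sign has relative entropy at most $4\nu^2$ from a uniform sign. By the chain rule, the learner obtains $O(\nu^2T/N)$ bits about $\theta$.

By Fano's inequality, recovering $96\%$ of $\theta$ requires $\Omega(N)$ bits. Hence $T=\Omega(N^2/\nu^2)$. With exact labels the same argument applies, with at most one bit per exposed sign, and gives $T=\Omega(N^2)$. ∎

### B.3 Part (b)

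Fix the labels and the $p_i$. Replace each random $q_i$ by a register holding the square roots of its probabilities. The oracle is controlled by these registers, and the output distribution is unchanged.

Let $|\omega\rangle$ be the uniform unit vector on $I$, and let $|\vartheta\rangle=\vartheta/\sqrt{2N}$. With $\sin2\varphi=2\nu$, register $i$ starts in
$$\cos\varphi\,|\omega\rangle+(2y_i-1)\sin\varphi\,|\vartheta\rangle=R_i|\omega\rangle,$$
where $R_i$ is a rotation in the plane of these two vectors. The entries of $R_i$ have degree at most two in $\theta$. Each row and column of $R_i-I$ has norm at most $\varphi/\sqrt N$.

Conjugate the computation by $\bigotimes_iR_i$. The initial state becomes independent of $\theta$, and the oracle $O$ becomes an operator $O_\theta$. On query $(i,j)$ only $R_i$ and $R_j$ matter, so $O_\theta$ has degree at most eight in $\theta$.

For fixed $q_j$, the answer is constant in $q_i$ except at two values at most. The row and column bounds therefore give $\|[R_i,O]\|=O(\nu/\sqrt N)$ on this query, and likewise for $R_j$. Hence
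$$\|O_\theta-O\|\le\epsilon':=O(\nu/\sqrt N).$$

Expand each of the $T$ queries as $O+(O_\theta-O)$, and let $D=\lceil2eT\epsilon'\rceil+5$. The terms with more than $D$ factors $O_\theta-O$ have total norm at most
$$\sum_{j>D}\binom Tj\epsilon'^j\le\sum_{j>D}2^{-j}\le\frac1{32}.$$
The remaining vector $\Psi_\theta$ has degree at most $8D$ in $\theta$. All these vectors therefore lie in one subspace $\mathcal W$ of dimension at most $\sum_{j\le8D}\binom Nj$.

We finish by dimension counting, as in [20]. Let $\Pi_\theta$ project onto guesses that agree with $\theta$ in at least $96\%$ of the positions. Then $\mathbb E_\theta\Pi_\theta\preceq2^{-3N/4}I$, so
$$\mathbb E_\theta\|\Pi_\theta\Psi_\theta\|^2\le2\,\mathbb E_\theta\operatorname{tr}(\Pi_\theta\Pi_{\mathcal W})\le2^{1-3N/4}\dim\mathcal W .$$
Constant success probability forces $D=\Omega(N)$, and hence $T=\Omega(N^{3/2}/\nu)$. ∎

### B.4 Part (c)

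We need the following result of Belovs and Yolcu [21], whose short proof we recall.

**Lemma 6.** Suppose an oracle $O_X$ acts as the identity outside the range of a projector $Q$. Let $\psi_t(X)$ be an algorithm's state before query $t$, and put $q(X)=\sum_t\|Q\psi_t(X)\|^2$. For every $R$ there is an $R$-query algorithm that reproduces the final state to distance $2\sqrt{q(X)/R}$ on every input $X$.

*Proof.* Let $\chi_0$ and $\chi_X$ be the initial and final states, and put $v_X=\bigoplus_tQ\psi_t(X)$. Telescoping inner products shows that the families $\chi_0\oplus O_Xv_X$ and $\chi_X\oplus v_X$ have the same Gram matrix. A fixed unitary therefore maps the first to the second.

Start from $R^{-1/2}(\chi_0\oplus\dots\oplus\chi_0\oplus v_X)$, with $R$ copies of $\chi_0$, and convert one copy per query. Dropping the term $v_X/\sqrt R$ at the start and at the end gives the bound. ∎

**The instance.** Let $\delta_0\le1/200$ be a small constant depending on $C$. Put
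$$\nu=\sqrt\tau\,\delta_0^{-3/2}\le\tfrac14,\qquad N=\lfloor\Lambda^2/(8\nu^2)\rfloor,\qquad r=\lceil N^{2/3}\rceil .$$
Draw $s\in\{\pm1\}^N$ uniformly. Let $\Phi\in\mathbb R^{N\times r}$ have independent $\mathcal N(0,1/r)$ entries and rows $\phi_i$.

Define $Z$ to have unit diagonal and off-diagonal entries
$$Z_{ij}=\tfrac12\langle\phi_i,\phi_j\rangle+\frac{s_i+s_j}{8N},$$
rounded to $\lceil2\log_2N\rceil$ binary places.

We use the standard fact [22] that the singular values of an $a\times b$ standard Gaussian matrix, $a\ge b$, lie within $\sqrt b+t$ of $\sqrt a$, except with probability $2e^{-t^2/2}$. With probability $1-o(1)$, the following four properties hold.

1. We have $2Z=I+\Phi\Phi^T+(s\mathbf 1^T+\mathbf 1s^T)/(4N)+E$ with $\|E\|=o(1)$. This follows from $\|\phi_i\|^2=1+o(1)$ for all $i$.
2. We have $\langle s,\mathbf 1\rangle=o(N)$, and the projections of $s$ and $\mathbf 1$ on the column space of $\Phi$ have norm $o(\sqrt N)$. Their expected squared norms are $r$.
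3. Every vector $g$ in that column space has $\|g_{\mathcal G}\|\ge\|g\|/3$ for every coordinate set $\mathcal G$ of size at least $0.99N$. Take $t=\sqrt N/2$ and a union bound over at most $e^{0.06N}$ sets.
4. Every set $S$ of at most $r/(64\ln N)$ rows satisfies $\Phi_S\Phi_S^T\succeq I/4$. Take $t=\sqrt r/4$ and a union bound over at most $e^{r/64}$ sets of maximal size.

Properties 1 and 2 give $Z\succeq I/4$, so $Z$ is the Gram matrix of unit vectors $x_1,\dots,x_N$. Use the uniform distribution on the points $\pm x_i$, with exact labels $\frac12\pm\nu$. These labels are realized by a vector of squared norm
$$2\nu^2\,\mathbf 1^TZ^{-1}\mathbf 1\le8\nu^2N\le\Lambda^2 .$$
We tell the learner which point each sample is. A kernel query is then a query to $Z$.

**A successful output correlates with $s$.** Constants in this step depend only on $C$. Let $2\nu a_i$ be the total output weight on $x_i$ minus the total weight on $-x_i$. Since $\|w\|^2\ge2\nu^2a^TZa$, the norm condition gives $\|a\|^2\le32C^2N$.

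By Markov's inequality, all but a $\delta_0$ fraction of the points have error at most $\delta_0\nu$. Also $f_\alpha(x_i)-f_\alpha(-x_i)=2\nu(Za)_i$. Hence $|(Za)_i-1|\le\delta_0$ on a set $\mathcal G$ of at least $(1-2\delta_0)N$ indices.

Put $\bar a=\langle\mathbf 1,a\rangle/N$, $a'=\langle s,a\rangle/N$ and $g=\Phi\Phi^Ta$. Property 1 reads
$$2Za=a+g+\tfrac14(\bar a\,s+a'\mathbf 1)+Ea. \tag{4}$$
Restricting (4) to $\mathcal G$ gives $\|g_{\mathcal G}\|=O(\sqrt N)$. By property 3, $\|g\|=O(\sqrt N)$, and therefore $\|Za\|=O(\sqrt N)$. Cauchy–Schwarz on the complement of $\mathcal G$ now gives
$$\|Za-\mathbf 1\|_1=O(\sqrt{\delta_0}\,N).$$

Take inner products of (4) with $\mathbf 1$ and with $s$, and use property 2. Up to errors $O(\sqrt{\delta_0})+o(1)$, this yields
$$\bar a+a'/4=2,\qquad a'+\bar a/4=0 .$$
The solution has $a'=-8/15$. Thus $|a'|\ge1/2$ when $\delta_0$ is small and $N$ is large.

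Let $H=128C^2$, and let $\hat s_i$ be $a_i/H$ clipped to $[-1,1]$. Clipping $a$ at height $H$ changes $\langle s,a\rangle$ by at most $\|a\|^2/H\le N/4$. So $|\langle s,\hat s\rangle|\ge N/(4H)$ on success.

Define $P_j=\hat s_j\cdot\frac1N\sum_{i\ne j}s_i\hat s_i\in[-1,1]$. For a constant $c_0>0$,
$$\frac1N\sum_j\mathbb E[s_jP_j]\ge\mathbb E\Big(\frac{\langle s,\hat s\rangle}N\Big)^2-\frac1N\ge c_0. \tag{5}$$

**One row is hard.** Fix $j$, the identities of the samples, and all $(\phi_i,s_i)$ with $i\ne j$. Assume that these rows satisfy property 4. Only row $j$ of $Z$ remains unknown. Before rounding, its off-diagonal part is
$$z=\tfrac12\Phi_{-j}\phi_j+\mu\mathbf 1+\text{(a known vector)},\qquad \mu=s_j/(8N).$$

Consider any algorithm with output in $[-1,1]$ that makes $R\le r/(128\ln N)$ queries to this row. Extend the rounding to all real inputs by clipping. The expected output $P(z)$ is then defined and bounded by one for all real $z$.

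By the polynomial method [23], $P$ is a sum of functions of at most $2R$ coordinates. Inclusion–exclusion with respect to the zero vector gives
$$P(z)=\sum_{|S|\le2R}P_S(z_S),\qquad |P_S|\le2^{|S|}.$$

Let $F(\mu)=\mathbb E_{\phi_j}P(z)$. By property 4, the Gaussian vector $z_S$ has covariance at least $I/(16r)$. Its density extends to complex $\mu$, with modulus at most $e^{8r|S|(\operatorname{Im}\mu)^2}$ times the density at $\operatorname{Re}\mu$. Hence $F$ is entire, and on the strip $|\operatorname{Im}\mu|\le r^{-1/2}$,
$$|F(\mu)|\le\sum_{|S|\le2R}(2e^8)^{|S|}\le N^{3R}.$$

On the real axis, $|F|\le1$. Hadamard's three-lines theorem therefore gives
$$|F(\mu)|\le\exp(3R\sqrt r\ln N\,|\operatorname{Im}\mu|)$$
on the strip. Cauchy's estimate then yields $|F'|\le3eR\sqrt r\ln N$ on the real axis. The algorithm's correlation with $s_j$ is consequently at most
$$\tfrac12\Big|F\Big(\frac1{8N}\Big)-F\Big(-\frac1{8N}\Big)\Big|\le\frac{2R\sqrt r\ln N}N. \tag{6}$$

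**Summing over rows.** Suppose the learner makes $T$ queries. Let $q_j$ be its total query weight on the off-diagonal entries of row and column $j$. Each entry involves two indices, so $\sum_jq_j\le2T$.

With the other rows fixed, $P_j$ is the output of an algorithm that queries only row $j$. Apply Lemma 6 to it with $R=\lfloor c_1r/\ln N\rfloor$, for a small constant $c_1$. This changes its expected output by at most $4\sqrt{q_j/R}$.

Averaging over $j$ and using (5), (6) and Jensen's inequality gives
$$c_0\le3c_1+4\sqrt{\frac{2T}{NR}}+o(1).$$
Choosing $c_1\le\min\{c_0/6,1/128\}$ proves $T=\Omega(NR)=\Omega(k^{5/3}/\log k)$. ∎
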